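\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{On the purity conjecture for principal $G$-bundles over regular semi-local domains with finite residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular semi-local domain with fraction field $K$ and let $G$ be a reductive $R$-group scheme. The purity conjecture of Colliot-Th\'el\`ene and Sansuc predicts that a principal $G$-bundle over $K$ extends to $R$ if it extends over every height one prime. We prove that {\bf finite residue fields} are no obstacle to it. If it and the Grothendieck--Serre conjecture hold whenever the residue fields are infinite, then both hold in general. There is no restriction on the group, the characteristic or the ramification of $R$. The case of infinite residue fields is not proved here.

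The reduction comes from an unconditional descent theorem over an arbitrary semi-local ring $R$, for $G$ with isotrivial radical. If the isomorphism class of a $G$-bundle over the Nagata ring $R(t)$ does not depend on $t$, then the bundle is Nisnevich locally isomorphic to one defined over $R$. Examples are given at the end.
\end{abstract}

\section{Introduction}

Reductive group schemes are understood as in \cite[Exp.~XIX]{SGA3}, so their geometric fibres are connected. A $G$-bundle means a principal $G$-bundle, and $H^1$ means \'etale cohomology. The residue fields of a semi-local ring are those at its maximal ideals. A torus is isotrivial if a finite \'etale cover splits it. Over a normal noetherian domain all tori are isotrivial \cite[Exp.~X, 5.16]{SGA3}.

Let $R$ be a regular semi-local domain with fraction field $K$ and let $G$ be a reductive $R$-group scheme. Two conjectures together describe the $G$-bundles over $R$ in terms of $K$. The first is due to Grothendieck and Serre. The second goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. See \cite{Ce} for a survey of both.
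\begin{itemize}
\item[(GS)] The map $H^1(R,G)\to H^1(K,G)$ is injective.
\item[(P)] Its image equals $\bigcap_{\mathrm{ht}\,\mathfrak p=1}\mathrm{Im}[H^1(R_{\mathfrak p},G)\to H^1(K,G)]$.
\end{itemize}

\begin{thm}\label{Main}
Suppose that {\rm (GS)} and {\rm (P)} hold for all reductive group schemes over all regular semi-local domains with {\bf infinite residue fields}. Then they hold for all reductive group schemes over {\bf all} regular semi-local domains.
\end{thm}

The part concerning (GS) follows by known methods and is included for completeness. The new part concerns (P), where a bundle over $R$ has to be constructed.

For a semi-local ring $R$ let $R(t)$ be the localization of $R[t]$ at the polynomials whose coefficients generate the unit ideal. It is semi-local, with residue fields $k(t)$, where $k$ runs over the residue fields of $R$. Put $R(t,t')=R(t)(t')$. Call a $G$-bundle over $R(t)$ {\it constant} if its pull-backs to $R(t,t')$ along $t\mapsto t$ and $t\mapsto t'$ are isomorphic. {\it No cocycle condition is imposed.}

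\begin{thm}[Theorem A]\label{A}
Let $R$ be any semi-local ring and let $G$ be a reductive $R$-group scheme with isotrivial radical. For every constant $G$-bundle $\cP$ over $R(t)$ there is a $G$-bundle $P$ over $R$ such that
$$P\otimes_R F\cong \cP\otimes_{R(t)}F$$
for every homomorphism from $R(t)$ to a field $F$. Equivalently, $P_{R(t)}$ and $\cP$ are locally isomorphic in the Nisnevich topology.
\end{thm}

\begin{thm}[Theorem B]\label{B}
Let $R$ be a semi-local domain with fraction field $K$ and let $G$ be as in Theorem A. Suppose that $H^1(R(t,t'),G)\to H^1(K(t,t'),G)$ is injective. Then
\begin{itemize}
\item[\rm (a)] the diagram $H^1(R,G)\to H^1(R(t),G)\rightrightarrows H^1(R(t,t'),G)$ is an equalizer;
\item[\rm (b)] a $G$-bundle over $K$ extends to $R$ if and only if its pull-back to $K(t)$ extends to $R(t)$.
\end{itemize}
\end{thm}

For infinite residue fields Theorem A is obvious: substitute a general element of $R$ for $t$. If a residue field is $\mathbb F_q$, then $\cP$ may be defined only after inverting a lift of $t^q-t$, and no substitution is possible.

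These results fall short of a proof of the purity conjecture. They settle only the passage from infinite to finite residue fields. I also do not know whether $P_{R(t)}\cong\cP$ can be achieved in Theorem A for every $R$.

For rings containing an infinite field, (GS) is due to Fedorov and Panin \cite{FP}. Panin treated finite fields in three preprints. The second of them \cite{Pa}, our starting point, proves purity for the abelian-valued functors $C(S)/\mu(G(S))$, where $\mu$ is a homomorphism from $G$ to a torus $C$. Liu \cite{Li} recently proved (GS) for rings geometrically regular over a Dedekind ring. Statement (P) holds in dimension two \cite{CTS} and is known in various cases for particular groups, see for instance \cite{ChP}. In questions on isotropy of quadratic forms, finite residue fields are removed by the semi-local Springer theorem of Gille and Neher \cite{GN}, as in \cite{Tu}. For a general $G$ one has neither transfers on $H^1$ nor such a theorem.

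We substitute for $t$ an element of a cyclic extension $S/R$ of large prime degree $l$. The resulting bundle has a semi-linear automorphism $h$, and we correct $h$ to a descent datum inside the centralizer of $h^l$. An argument on the projective line then identifies the descended bundle.

Several ingredients have antecedents. Descent of invariant classes along Galois extensions of odd degree is classical for Witt groups \cite{RW}. The element $h^l$ is the norm used by Shintani and Kottwitz \cite{Ko}. The map $\nu_z$ of Section~\ref{Norms} is a form of the relation between regular centralizers and cameral covers due to Donagi and Gaitsgory \cite{DG}. Gluing on $\Pro^1$ along a divisor where the data split is taken from \cite{FP}. The Appendix uses Panin's method of enlarging residue fields \cite{Pa}.

Here is the plan. Section~\ref{Norms} constructs norm maps with values in centralizers. Section~\ref{Cyclic} uses them to produce descent data. The key result of Section~\ref{Homotopy} is Theorem~\ref{HomInv}, which identifies the descended bundle over a field. Section~\ref{Finite} contains the arguments specific to finite fields. Theorem A is proved in Section~\ref{ProofA}, and Theorems B and \ref{Main} in Section~\ref{ProofMain}. Section~\ref{Examples} gives examples.

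\section{Norms}\label{Norms}

In Sections \ref{Norms}--\ref{Finite} the ring $R$ is noetherian with connected spectrum, and $G$ is a reductive $R$-group scheme with isotrivial radical. Let $w$ be the order of its Weyl group.

Let $P$ be a $G$-bundle over an $R$-scheme $X$ and let $H=\Aut(P)$. Denote by $\mathbf T$ the abstract Cartan torus of $G$. It is an $R$-torus, and for each Borel subgroup $B$ of $H$ over an $X$-scheme the quotient $B/R_u(B)$ is canonically identified with $\mathbf T$. It is isotrivial, being isogenous to the product of the radical and a torus induced from the Dynkin scheme.

Let $\tilde H$ be the scheme of pairs $(z,B)$, where $B$ is a Borel subgroup of $H$ and $z\in B$. It is $X$-smooth, with irreducible geometric fibres of the same dimension as those of $H$. The projection $\tilde H\to H$ is proper and surjective. Write $\bar z\in\mathbf T$ for the class of $z$ modulo $R_u(B)$.

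An element $z$ is {\it regular semi-simple} if no root takes the value $1$ on $\bar z$. Then $z$ lies in a unique maximal torus $T_z$, and the Borel subgroups containing $z$ are those containing $T_z$. Over this fibrewise dense open set, $\tilde H\to H$ is \'etale of degree $w$.

An element is {\it regular} if at each geometric point it lies in only finitely many Borel subgroups (compare \cite{St}). Regular elements form an open subscheme $H^{reg}$. Over it $\tilde H\to H$ is finite, and hence locally free of degree $w$, by smoothness and the fibrewise flatness criterion. Since the fibres of $\tilde H$ are irreducible, {\it the complement of $H^{reg}$ has codimension at least two in each fibre}.

For $z\in H^{reg}(X)$ let $X_z\to X$ be the pull-back of $\tilde H\to H$ along $z$.

\begin{lem}\label{nu}
There are group homomorphisms $\nu_z:\mathbf T(X_z)\to H(X)$ with the following properties.
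\begin{itemize}
\item[\rm (i)] They are compatible with base change and with isomorphisms of triples $(X,P,z)$ over $R$.
\item[\rm (ii)] The values of $\nu_z$ commute with $z$.
\item[\rm (iii)] One has $\nu_z(\bar y)=y^w$ for $y=z$. If $z$ is regular semi-simple, this holds for all $y\in T_z(X)$.
\end{itemize}
\end{lem}

\begin{proof}
By \'etale descent it suffices to treat the universal case. So let $G$ be split over $\mathbb Z$, let $X=G^{reg}$, and let $z$ be the tautological element. We need an $\Aut(G)$-equivariant morphism
$$\nu: \mathcal W=R_{X_z/X}(\mathbf T)\to G$$
with the stated properties. The scheme $\mathcal W$ is open in a vector bundle over $X$, so it is smooth over $\mathbb Z$.

Over the regular semi-simple locus the universal Borel subgroup identifies $\mathbf T(X_z)$ with $T_z(X_z)$. There we define $\nu$ as the norm $T_z(X_z)\to T_z(X)$. All the required identities hold over this locus. By density they hold everywhere once $\nu$ is known to extend. As $G$ is affine and $\mathcal W$ is normal, we only have to extend $\nu$ over each codimension one point $\xi$ outside this locus.

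Choose a discrete valuation ring $\cO$ dominating $\cO_{\mathcal W,\xi}$ over which $z$ lies in a Borel subgroup. Let $\tau$ be the resulting $\cO$-point of $\mathcal W$. It is enough to show that $\nu(\tau)\in G(\cO)$.

After a conjugation $z$ lies in the standard Borel subgroup $TU$. Let $s$ be its component in $T(\cO)$. The locus where two positive roots both take the value $1$ has codimension two. So there is exactly one positive root $\alpha$ for which $\alpha(s)-1$ is not a unit, and $\alpha(s)\ne1$. Conjugation by a root element $x_\beta(b)$ adds $(\beta(s)^{-1}-1)b$ to the $\beta$-coordinate of $z$, and otherwise changes only coordinates of greater height. By induction on the height we may therefore assume that
$$z=s\,x_\alpha(a)=x_\alpha(c)\,s\,x_\alpha(-c),\qquad a\in\cO,\quad c=\frac{a}{\alpha(s)^{-1}-1}.$$

Over the fraction field, the Borel subgroups containing $z$ are the conjugates $x_\alpha(c)\cdot B'$ with $B'\supset T$. Each of them extends to an $\cO$-point of the finite scheme $X_z$. Let $\iota_{B'}:\mathbf T\to T$ be the isomorphism given by $B'$. Then
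$$\nu(\tau)=x_\alpha(c)\,y\,x_\alpha(-c)=y\,x_\alpha\big(c(\alpha(y)^{-1}-1)\big),$$
where
$$y=\prod_{B'\supset T}\iota_{B'}\big(\tau(x_\alpha(c)\cdot B')\big)\in T(\cO).$$
If $c\in\cO$ we are done.

Otherwise $c^{-1}\in\cO$. Pair each $B'$ containing the root group of $\alpha$ with its reflection $s_\alpha B'$. A computation in $SL_2$ gives
$$x_\alpha(c)\cdot B'=B',\qquad x_\alpha(c)\cdot s_\alpha B'=x_{-\alpha}(\pm c^{-1})\cdot B'.$$
These two points are congruent modulo $c^{-1}$, and so are the values of $\tau$ at them. Moreover $\iota_{s_\alpha B'}=s_\alpha\circ\iota_{B'}$ and $\alpha\circ s_\alpha=\alpha^{-1}$. Hence $\alpha(y)\equiv1$ modulo $c^{-1}$, and $\nu(\tau)\in G(\cO)$.
\end{proof}

\begin{cor}\label{norm}
There are integers $r\ge0$ and $N\ge1$, depending only on $G$, with the following property. To each triple $(X,P,z)$ with $z$ regular one can attach, compatibly with base change and isomorphisms,
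\begin{itemize}
\item a finite locally free morphism $E\to X$,
\item line bundles $L_1,\dots,L_r$ on $E$,
\item a homomorphism $n_z:(\Gamma(E,\cO_E)^\times)^r\to H(X)$ whose values commute with $z$.
\end{itemize}
Let $y=z$, or let $z$ be regular semi-simple and $y\in T_z(X)$. Then $y$ acts trivially on $E$, it acts on $L_i$ by a unit $y_i$, and
$$n_z(y_1,\dots,y_r)=y^N.$$
\end{cor}

\begin{proof}
Fix a connected finite \'etale $R$-algebra $R_1$ of degree $e$ which splits $\mathbf T$, and put $E=X_z\otimes_RR_1$. Let $\chi_1,\dots,\chi_r$ be the simple roots together with a basis of the characters of $G_{R_1}$. They form a rational basis of the characters of $\mathbf T_{R_1}$.

Let $B$ be the universal Borel subgroup over $E$. For a simple root $\chi_i$ let $L_i$ be the corresponding summand of the height one quotient of $\Lie R_u(B)$. For a character $\chi_i$ of $G_{R_1}$ let $L_i$ be the line bundle associated with $P$. In both cases $B$ acts on $L_i$ through $\chi_i$. The element $y$ lies in $B$. So it acts trivially on $E$, and $y_i=\chi_i(\bar y)$.

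Choose cocharacters $\lambda_i$ and an integer $d\geq 1$ with $\prod_i\lambda_i(\chi_i(\tau))=\tau^d$ for all $\tau\in\mathbf T$. Put
$$n_z(a_1,\dots,a_r)=\nu_z\Big(N_{E/X_z}\prod_i\lambda_i(a_i)\Big),\qquad N=wde.$$
The assertions now follow from Lemma \ref{nu}.
\end{proof}

\section{Cyclic descent}\label{Cyclic}

Fix a prime $l$ not dividing $N$ and an integer $m$ with $mN\equiv1\pmod l$. Let $X'\to X$ be a Galois cover of $R$-schemes whose group has order $l$ and generator $\sigma$.

\begin{defn}
Let $P'$ be a $G$-bundle over $X'$. A {\rm $\sigma$-automorphism} of $P'$ is a $G$-equivariant automorphism $h$ of the scheme $P'$ lying over $\sigma$. It is {\rm regular} if $z=h^l\in\Aut(P')(X')$ is regular.
\end{defn}

A $\sigma$-automorphism is the same as a bundle isomorphism ${}^\sigma P'\to P'$. It is a descent datum if and only if $h^l=1$. If $P'=P_0\times_XX'$, the $\sigma$-automorphisms are the products $g\sigma$ with $g\in\Aut(P_0)(X')$, and
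$$(g\sigma)^l=g\,\sigma(g)\cdots\sigma^{l-1}(g).$$

Let $h$ be regular, and let $E$, $L_i$, $n_z$ be attached to $(X',P',z)$. Since $h$ commutes with $z$, it acts on $E$ and on the $L_i$. {\it Assume that the $L_i$ are trivial.} This is automatic if $X$ is the spectrum of a semi-local ring. Choose generators $e_i$, write $h(e_i)=a_ie_i$, and put
$$a=(a_1,\dots,a_r),\qquad h^\natural=n_z(a)^{-m}\,h^{mN}.$$

\begin{prop}\label{descent}
The $\sigma$-automorphism $h^\natural$ is a descent datum. Denote the descended $G$-bundle over $X$ by $Q(h)$, so that $Q(h)\times_XX'\cong P'$.
\begin{itemize}
\item[\rm (i)] The isomorphism class of $Q(h)$ does not depend on the $e_i$ and is compatible with base change in $X$.
\item[\rm (ii)] Let $X$ be the spectrum of a field and $P'=P_0\times_XX'$. Let $s\in\Aut(P_0)(X)$ be such that $s$ and $s^l$ are regular semi-simple. Then $Q(s\sigma)\cong P_0$.
\end{itemize}
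\end{prop}

\begin{proof}
By functoriality $h\,n_z(b)\,h^{-1}=n_z(h(b))$ for every tuple of units $b$. The element $z=h^l$ acts on $L_i$ by $\prod_{j=0}^{l-1}h^j(a_i)$. So Corollary \ref{norm} gives
$$\prod_{j=0}^{l-1}h^jn_z(a)h^{-j}=z^N,$$
and the factors commute with each other and with $z$. Write $mN=1+cl$. Then $h^\natural=n_z(a)^{-m}z^ch$, and
$$(h^\natural)^l=z^{-mN}z^{cl}h^l=1.$$
The descent datum is effective because $P'$ is affine over $X'$.

Replacing $e_i$ by $b_ie_i$ replaces $a$ by $a\,h(b)\,b^{-1}$. This replaces $h^\natural$ by $n_z(b)^m\,h^\natural\,n_z(b)^{-m}$. The construction commutes with base change, whence (i).

In (ii) the element $z=s^l$ is defined over $X$, so we may take $\sigma$-invariant generators $e_i$. As $s\in T_z(X)$, Corollary \ref{norm} gives $n_z(a)=s^N$. Thus $h^\natural=s^{-mN}(s\sigma)^{mN}=\sigma$.
\end{proof}

\section{Homotopy invariance}\label{Homotopy}

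We use the following theorem of Panin--Stavrova and \v Cesnavi\v cius--Fedorov.

\begin{thm}[{\cite[Thm.~3.5]{CF}}, see also \cite{PS}]\label{P1}
Let $A$ be a semi-local ring, let $H$ be a reductive $A$-group scheme and let $Q$ be an $H$-bundle over $\Pro^1_A$. The pull-backs of $Q$ along any two sections of $\Pro^1_A\to\Spec A$ are isomorphic.
\end{thm}

\begin{defn}
Let $H$ be a group scheme over a ring $S$. An element $g\in H(S)$ is {\rm linked to $1$} if there are an open $V\subset\Aff^n_S$, a morphism $\varphi:V\to H$ and points $a,a_0\in V(S)$ with $\varphi(a)=g$ and $\varphi(a_0)=1$.
\end{defn}

This property is preserved by products, base change and isomorphisms of group schemes.

\begin{thm}\label{HomInv}
Let $F$ be an infinite field over $R$, and let $F'$ be a Galois $F$-algebra with group $\langle\sigma\rangle$ of order $l$. Let $P_0$ be a $G$-bundle over $F$ and $H=\Aut(P_0)$. If $g\in H(F')$ is linked to $1$ and $g\sigma$ is regular, then $Q(g\sigma)\cong P_0$.
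\end{thm}

\begin{proof}
The two bundles are isomorphic over $F'$. This settles the case of a split algebra $F'$, so assume that $F'$ is a field. Let $\pi:\Pro^1_{F'}\to\Pro^1_F$ be the projection. Call a finite set $\Sigma$ of closed points of $\Pro^1_{F'}$ {\it free} if it contains neither $0$ nor $\infty$, and every geometric point of $\Pro^1_F$ has at most one of its $l$ lifts in $\Sigma$. In that case $\pi$ maps $\Sigma$ isomorphically onto $\pi(\Sigma)$.

\smallskip
{\it Step 1: a flat parametrization.}
Let $V,\varphi,a,a_0$ link $g$ to $1$. The group $H$ is unirational over $F$ \cite[Exp.~XIV, 6.10]{SGA3}. By generic flatness and a translation, there are an open subset $V_1$ of an affine space over $F$ and a flat morphism $\psi:V_1\to H$ with $1\in\psi(V_1(F))$. As $V_1(F)$ is dense, some $s\in\psi(V_1(F))$ has both $s$ and $s^l$ regular semi-simple.

Replace $\varphi$ by $(v,v_1)\mapsto\varphi(v)\psi(v_1)$. Then $\varphi$ is flat, and there are $a,a_1\in V(F')$ with $\varphi(a)=g$ and $\varphi(a_1)=s$.

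\smallskip
{\it Step 2: a general conic.}
Let $\hat V\subset\Aff^{n+1}_{F'}$ consist of the $(v_0,v)$ with $v_0\ne0$ and $v/v_0\in V$. Extend $\varphi$ to $\hat V$ by $\varphi(v_0,v)=\varphi(v/v_0)$. For $b\in F'^{\,n+1}$ put
$$\lambda_b(u)=(1,a)+u\,b+u^2(1,a_1).$$
The rational map $g(u)=\varphi(\lambda_b(u))$ is defined at $0$ and $\infty$, with values $g$ and $s$.

Let $M=R_{F'/F}(\Aff^{n+1})$. Over $\bar F$ it is a product of $l$ affine spaces, the $j$-th of which contains a conjugate $\hat V_j$ of $\hat V$. Consider two subsets of $M_{\bar F}$:
\begin{itemize}
\item the points whose $j$-th coordinate lies outside $\hat V_j$ for at least two indices $j$;
\item the points $v\in\prod_j\hat V_j$ for which $(\varphi(v)\sigma)^l$ is not regular.
\end{itemize}
Both have codimension at least two. For the second, note that the composite $\prod_j\hat V_j\to H^l\to H$ of the conjugates of $\varphi$ with multiplication, in any order, is flat.

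For fixed $u\ne0,\infty$ the map $b\mapsto\lambda_b(u)$ is an automorphism of $M$. So the pairs $(b,u)$ with $\lambda_b(u)$ in one of the two subsets form a set of dimension less than $\dim M$. Since $F$ is infinite, we can choose $b\in M(F)$ outside its projection to $M$.

The set $\Sigma$ of points $u\ne0,\infty$ with $\lambda_b(u)\notin\hat V$ is then free. If it is empty, replace it by one $F'$-point which is not defined over $F$. Put $C=\Pro^1_F-\pi(\Sigma)$ and $C'=C\otimes_FF'$. These curves are affine, and $h=g(u)\sigma$ is a regular $\sigma$-automorphism of $P_0\times_FC'$.

\smallskip
{\it Step 3: trivializing the line bundles.}
Let $E\to C'$ and $L_i$ be attached to $h^l$. As $E$ is affine, each $L_i$ is generated by a finite-dimensional $F'$-space $W_i$ of sections. For $e=(e_i)\in W=\bigoplus_i W_i$ let $\Sigma(e)\subset C'$ be the image of the union of the zero loci of the $e_i$. It is closed.

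Over $\bar F$ the space $R_{F'/F}(W)$ has $l$ factors. For $u\in C(\bar F)$, the condition that the $j$-th lift of $u$ lies in $\Sigma(e)$ defines a finite union of hyperplanes in the $j$-th factor. Two different lifts therefore impose a condition of codimension two, while $u$ varies in a curve. So for a general $e\in W$ no $u$ has two lifts in $\Sigma(e)$, and $\Sigma(e)$ misses $0$ and $\infty$. In particular $\Sigma(e)$ is finite. It lies over $C$, so $\Sigma\cup\Sigma(e)$ is free.

Replace $\Sigma$ by this union and shrink $C$ accordingly. Now the $L_i$ are trivial. Proposition \ref{descent} gives a $G$-bundle $Q(h)$ over $C$ whose pull-back to $C'$ is $P_0\times_FC'$.

\smallskip
{\it Step 4: gluing.}
The morphism $C'\cup\Sigma\to\Pro^1_F$ is \'etale and is an isomorphism over $\pi(\Sigma)$. With $C\subset\Pro^1_F$ it forms an elementary Nisnevich square whose fourth corner is $C'$. So $Q(h)$ and $P_0\times_F(C'\cup\Sigma)$ glue to a $G$-bundle over $\Pro^1_F$. Its fibres at $0$ and $\infty$ are $Q(g\sigma)$ and $Q(s\sigma)$. They are isomorphic by Theorem \ref{P1}, and $Q(s\sigma)\cong P_0$ by Proposition \ref{descent}(ii).
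\end{proof}

\section{Regular automorphisms}\label{Finite}

In this section $R$ is moreover semi-local with {\bf finite residue fields}.

\begin{lem}\label{extension}
For every sufficiently large prime $l$ there is a Galois $R$-algebra $S$ of degree $l$ such that $k'=S\otimes_Rk$ is a field for each residue field $k$ of $R$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_n$ be the distinct residue characteristics. Let $l$ be odd and prime to the degrees of the residue fields over their prime fields. The Galois group of $\mathbb Q(\mu_l,p_1^{1/l},\dots,p_n^{1/l})$ over $\mathbb Q(\mu_l)$ is $(\mathbb Z/l)^n$. By Chebotarev's theorem there is a prime $q\equiv1\pmod l$, different from the $p_i$, modulo which no $p_i$ is an $l$-th power.

The subfield of degree $l$ of $\mathbb Q(\mu_q)$ is unramified outside $q$, and every $p_i$ is inert in it. As $q$ is a unit in $R$, the tensor product of its ring of integers with $R$ is the required $S$.
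\end{proof}

\begin{prop}\label{regular}
For every sufficiently large prime $l$ the following holds. Let $S$ be as in Lemma \ref{extension}, with Galois group $\langle\sigma\rangle$. Let $h_0$ be a $\sigma$-automorphism of a $G$-bundle $P'$ over $S$. Then there is $\eta\in\Aut(P')(S)$, linked to $1$, such that $\eta h_0$ is regular.
\end{prop}

\begin{proof}
Take $l$ larger than the residue characteristics, and so large that for each $k$
\begin{itemize}
\item[(a)] $k'$ has more elements than $G$ has roots;
\item[(b)] more than half of the elements of $G(k')$ are regular semi-simple.
\end{itemize}
Condition (b) holds for large $l$ by the Lang--Weil estimate. Put $H=\Aut(P')$. By Lang's theorem each $P'_{k'}$ is trivial. Fix trivializations, so that $H(k')=G(k')$.

{\it We claim that the elements of $H(S)$ linked to $1$ map onto $\prod_kH(k')$.} By (b) each element of $H(k')$ is a product of two regular semi-simple ones. So it suffices to lift a family which equals $1$ at all closed points but one, where it lies in a maximal torus $T_0$.

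First lift $T_0$ to a maximal torus $T$ of $H$, following \cite[Exp.~XIV, proof of 3.20]{SGA3}. Consider the pairs $(T,Y)$, where $T$ is a maximal torus and no root vanishes on $Y\in\Lie(T^{ad})$. The map $(T,Y)\mapsto Y\in\Lie(H^{ad})$ is \'etale, because $\mathrm{ad}\,Y$ is invertible on $\Lie(H^{ad})/\Lie(T^{ad})$. It is injective on geometric points, because $T^{ad}$ is the identity component of the centralizer of $Y$. So it is an open immersion.

In an adjoint group each root is part of a basis of the character lattice, so its differential is non-zero. By (a), every maximal torus of $H_{k'}$ therefore belongs to a pair defined over $k'$. Choose a pair at each closed point, using $T_0$ at the given one. A common lift of the elements $Y$ to $\Lie(H^{ad})$ lies in the open image and gives $T$.

The torus $T$ becomes isomorphic to $\mathbf T$ over the scheme of Borel subgroups containing it. So it is split by a finite \'etale $S$-algebra $S_1$ of constant rank. By the Chinese remainder theorem $T(S_1)\to\prod_kT(S_1\otimes_Sk')$ is onto. The norm $T(S_1\otimes_Sk')\to T(k')$ is onto as well, because $k'$ is finite. Hence our family lifts to an element of $N_{S_1/S}(T(S_1))$. Such an element is linked to $1$, since $R_{S_1/S}(T_{S_1})$ is open in an affine space. The claim follows.

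At a closed point write $h_0=g_k\sigma$ with $g_k\in G(k')$. The group $G_k$ is quasi-split, so $G(k)$ contains a regular unipotent element $v_k$. Such an element lies in a single Borel subgroup \cite{St}. Since $l\ne\operatorname{char}k$, the elements $v_k$ and $v_k^l$ generate the same group, so $v_k^l$ is regular too.

By the claim there is $\eta$, linked to $1$, with reductions $v_kg_k^{-1}$. Then $(\eta h_0)^l$ reduces to $(v_k\sigma)^l=v_k^l$. It is regular at all closed points, and hence regular.
\end{proof}

\section{Proof of Theorem A}\label{ProofA}

\begin{lem}\label{limit}
Let $R$ be a semi-local ring. Any finite collection of finitely presented data over $R$, $R(t)$ and $R(t,t')$ arises by base change along a homomorphism $R_0\to R$, where $R_0$ is a noetherian semi-local ring with finite residue fields.
\end{lem}

\begin{proof}
The data are defined over $A$, $A[t][1/f_1]$ and $A[t,t'][1/f_2]$ for a finitely generated subring $A\subset R$. Enlarging $A$, we may assume that the coefficients of each $f_i$ generate the unit ideal of $A$. For each maximal ideal $\mathfrak m$ of $R$ choose a maximal ideal of $A$ containing $\mathfrak m\cap A$. Let $R_0$ be the semi-localization of $A$ at these ideals. Its residue fields are finite, and $A\to R$ factors through it.
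\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma \ref{limit} to $G$, a splitting of its radical, $\cP$ and an isomorphism between the two pull-backs of $\cP$. Then pass to connected components. So we may assume that $R$ is as in Section \ref{Finite}.

The bundle $\cP$ extends over an open subset $U\subset\Aff^1_R$. Write $\cP(x)$ for its fibre at a point $x$ of $U$. There are a polynomial $f\in R[t,t']$, whose coefficients generate the unit ideal, and an isomorphism
$$\gamma(t,t'):\cP(t')\to\cP(t)$$
over the open set $\{f\ne0\}\subset U\times_RU$.

{\it Construction of $P$.} Take a large prime $l\nmid N$, and take $S$ and $\sigma$ as in Section \ref{Finite}. We choose $x,y\in S$ such that
\begin{equation}\label{units}
f(x,y)\in S^\times\quad\text{and}\quad f(\sigma x,y)\in S^\times.
\end{equation}
It suffices to do this in each residue field $k'$. All but at most $2\deg f$ values of $x$ make both $f(x,t')$ and $f(\sigma x,t')$ non-zero polynomials. For such an $x$, all but at most $2\deg f$ values of $y$ will do. So the choice is possible for large $l$.

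Put $P'=\cP(x)$, a $G$-bundle over $S$. Then ${}^\sigma P'=\cP(\sigma x)$, so the isomorphism
$$\gamma(x,y)\,\gamma(\sigma x,y)^{-1}:\cP(\sigma x)\to\cP(x)$$
defines a $\sigma$-automorphism $h_0$ of $P'$. Choose $\eta$ by Proposition \ref{regular}. Using Proposition \ref{descent}, put
$$P=Q(\eta h_0).$$
This is a $G$-bundle over $R$.

{\it Comparison of $P$ with $\cP$.} Let $R(t)\to F$ be a homomorphism to a field and let $t_*$ be the image of $t$. The field $F$ is infinite, since the image of $R(t)$ maps onto some $k(t)$. Put
$$F'=F\otimes_RS,\qquad P_0=\cP(t_*),\qquad H=\Aut(P_0).$$
By (\ref{units}) the polynomials $f(x,t)$ and $f(\sigma x,t)$ are non-zero in each residue field $k'(t)$ of $R(t)\otimes_RS$. So they are units in this ring. Thus we have an isomorphism
$$\iota=\gamma(x,t_*):P_0\otimes_FF'\to P'\otimes_SF',$$
and its conjugate under $\sigma$ is $\gamma(\sigma x,t_*)$.

Under $\iota$ the $\sigma$-automorphism $\eta h_0$ corresponds to $g\sigma$, where
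$$g=(\iota^{-1}\eta\,\iota)\cdot\varphi(x,\sigma x,y),$$
$$\varphi(x_1,x_2,x_3)=\gamma(x_1,t_*)^{-1}\,\gamma(x_1,x_3)\,\gamma(x_2,x_3)^{-1}\,\gamma(x_2,t_*).$$
Here $\varphi$ is a morphism from an open subset of $\Aff^3_F$ to $H$. It is defined at the $F'$-points $(x,\sigma x,y)$ and $(x,x,y)$, and $\varphi(x,x,y)=1$. So both factors of $g$ are linked to $1$. By Proposition \ref{descent}(i) and Theorem \ref{HomInv},
$$P\otimes_RF\cong Q(g\sigma)\cong P_0=\cP\otimes_{R(t)}F.$$

Finally, the scheme of isomorphisms from $P_{R(t)}$ to $\cP$ is smooth and has a rational point in every fibre. So it has sections locally in the Nisnevich topology.
\end{proof}

\section{Proofs of Theorem B and Theorem \ref{Main}}\label{ProofMain}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{injective} of the Appendix, the maps
$$H^1(R,G)\to H^1(R(t),G)\to H^1(R(t,t'),G)$$
are injective. Together with the hypothesis, this shows that the map $H^1(R(t),G)\to H^1(K(t),G)$ is injective.

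Let $\cP$ be a constant bundle over $R(t)$ and let $P$ be given by Theorem A. Then $P_{R(t)}$ and $\cP$ are isomorphic over $K(t)$, and hence over $R(t)$. This proves (a).

Now let $\xi\in H^1(K,G)$, and suppose that $\xi_{K(t)}$ extends to a bundle $\cP$ over $R(t)$. Both pull-backs of $\cP$ to $R(t,t')$ have generic class $\xi_{K(t,t')}$. So $\cP$ is constant, and by (a) it comes from a bundle $P$ over $R$. The classes of $P_K$ and $\xi$ agree over $K(t)$. By Proposition \ref{injective} they agree over $K$. The converse implication in (b) is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $R$ be a regular semi-local domain and let $G$ be a reductive $R$-group scheme. Its radical is isotrivial since $R$ is normal. The rings $R(t)$ and $R(t,t')$ are regular semi-local domains with infinite residue fields, so they satisfy (GS) and (P). Statement (GS) for $R$ follows from (GS) for $R(t)$ and Proposition \ref{injective}.

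Let $\xi\in H^1(K,G)$ extend over all height one primes of $R$. By flatness, a height one prime of $R(t)$ lies over a prime of $R$ of height at most one. So $\xi_{K(t)}$ extends over all height one primes of $R(t)$. By (P) it extends to $R(t)$, and by Theorem B the class $\xi$ extends to $R$.
\end{proof}

The proof uses only the rings $R(t)$, $R(t,t')$ and the group $G$ itself. So Theorem \ref{Main} remains true if both its hypothesis and its conclusion are restricted to local rings, to a given dimension, or to groups of a given type.

\section{Examples}\label{Examples}

In the following cases the hypothesis of Theorem B is known, so its conclusions are unconditional.

\begin{itemize}
\item[(1)] Let $R$ be a noetherian semi-local domain which is flat and geometrically regular over a Dedekind ring, for instance an unramified regular local ring. Liu \cite{Li} proved (GS) for all reductive groups over all such rings, and $R(t,t')$ is again such a ring. So (a) and (b) hold for every reductive $R$-group scheme.

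\item[(2)] Take $R$ as in (1) and $G$ split of type $F_4$ or $E_8$, so that $G=\Aut(G)$. A $K$-group of this type then has a reductive model over $R$ if and only if its base change to $K(t)$ has one over $R(t)$. This includes anisotropic groups and the residue field $\mathbb F_2$.

\item[(3)] Let $R$ be any regular semi-local domain in which $2$ is invertible, possibly ramified. Tursunbaev \cite[Cor.~6.4]{Tu} proved that over such rings generically trivial $SO(q)$-bundles are trivial, for all non-degenerate quadratic forms $q$. By twisting, (GS) holds for these groups. So (a) and (b) hold for $G=SO(q)$.
\end{itemize}

\section{Appendix}

\begin{prop}\label{injective}
For a semi-local ring $R$ and a reductive $R$-group scheme $G$, the map $H^1(R,G)\to H^1(R(t),G)$ is injective.
\end{prop}

\begin{proof}
By twisting it suffices to show that a bundle $P$ which is trivial over $R(t)$ is trivial. By Lemma \ref{limit} we may assume that $R$ is noetherian with finite residue fields. The bundle $P$ is trivial over $\Pro^1_R-Y$ for some $R$-finite closed subscheme $Y$ containing the zero section. Let $A$ be the semi-local ring of $\Pro^1_R$ at the closed points of $Y$, and let $\tau\in A$ generate the ideal of the zero section.

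For a large $n$ choose a monic polynomial $\theta\in A[X]$ of degree $n+1$ with $\theta(0)\in\tau A$ and with the following reductions. At the closed points of the zero section, $\theta$ is $X$ times an irreducible polynomial. At the other closed points it is irreducible. Then $B=A[X]/(\theta)$ is finite \'etale over $A$. The equations $\tau=X=0$ define a section $\varepsilon$ of $\Spec B$ over $R$.

Fix a residue field $k$ of $R$. The number of closed points of $\Spec B$ over $k$ does not depend on $n$. One of them is rational and the others have degree at least $n$. For large $n$ we can therefore match them with distinct closed points of $\Aff^1_k$ having the same residue fields. Prescribing a function modulo the squares of the maximal ideals, we obtain $b\in B$ such that $b:\Spec B\to\Aff^1_R$ induces these matchings and is \'etale at the closed points.

Let $Z\subset\Spec B$ be the preimage of $Y$. It is finite over $R$. The map $b:Z\to\Aff^1_R$ is a closed immersion on the closed fibres, and hence a closed immersion. Spread $\Spec B$ out to a smooth $R$-curve $C$, small enough that $b:C\to\Aff^1_R$ is \'etale, $b^{-1}(b(Z))=Z$, and $P$ is trivial over $C-Z$.

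The set $b(Z)$ is closed in $\Pro^1_R$. Nisnevich gluing of $P_C$ with the trivial bundle over $\Pro^1_R-b(Z)$ gives a $G$-bundle over $\Pro^1_R$. Its pull-back along $b\circ\varepsilon$ is $P$, and its pull-back along $\infty$ is trivial. By Theorem \ref{P1}, $P$ is trivial.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[Ce]{Ce} \emph{\v Cesnavi\v cius, K.} Problems about torsors over regular rings, Acta Math. Vietnam. 47 (2022), 39--107.

\bibitem[CF]{CF} \emph{\v Cesnavi\v cius, K.; Fedorov, R.} Unramified Grothendieck--Serre for isotropic groups, arXiv:2311.08660.

\bibitem[ChP]{ChP} \emph{Chernousov, V.; Panin, I.} Purity of $G_2$-torsors, C. R. Math. Acad. Sci. Paris 345 (2007), 307--312.

\bibitem[CTS]{CTS} \emph{Colliot-Th\'el\`ene, J.-L.; Sansuc, J.-J.} Fibr\'es quadratiques et composantes connexes r\'eelles, Math. Ann. 244 (1979), 105--134.

\bibitem[DG]{DG} \emph{Donagi, R.; Gaitsgory, D.} The gerbe of Higgs bundles, Transform. Groups 7 (2002), 109--153.

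\bibitem[FP]{FP} \emph{Fedorov, R.; Panin, I.} A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem[GN]{GN} \emph{Gille, P.; Neher, E.} Springer's odd degree extension theorem for quadratic forms over semilocal rings, Indag. Math. 32 (2021), 1290--1310.

\bibitem[Ko]{Ko} \emph{Kottwitz, R.} Rational conjugacy classes in reductive groups, Duke Math. J. 49 (1982), 785--806.

\bibitem[Li]{Li} \emph{Liu, F.} The unramified Grothendieck--Serre conjecture, arXiv:2609.20015.

\bibitem[Pa]{Pa} \emph{Panin, I.} On Grothendieck--Serre conjecture concerning principal $G$-bundles over regular semi-local domains containing a finite field: II, Preprint, June 2014.

\bibitem[PS]{PS} \emph{Panin, I.; Stavrova, A.} On the Gille theorem for the relative projective line: I, II, Preprints, 2023.

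\bibitem[RW]{RW} \emph{Rosenberg, A.; Ware, R.} The zero-dimensional Galois cohomology of Witt rings, Invent. Math. 11 (1970), 65--72.

\bibitem[SGA3]{SGA3} \emph{Demazure, M.; Grothendieck, A.} Sch\'emas en groupes, Lect. Notes Math. 151--153, Springer, 1970.

\bibitem[St]{St} \emph{Steinberg, R.} Regular elements of semisimple algebraic groups, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[Tu]{Tu} \emph{Tursunbaev, A.} The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms, arXiv:2612.04284.

\end{thebibliography}
\end{document}
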